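\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof.}~}{\hfill$\square$\medskip}

\def\Rset{{\mathbb R}}
\def\Cset{{\mathbb C}}
\def\Zset{{\mathbb Z}}
\def\As{{\cal A}}
\def\Cs{{\cal C}}
\def\Ds{{\cal D}}
\def\Fs{{\cal F}}
\def\Hs{{\cal H}}
\def\Ks{{\cal K}}
\def\Ls{{\cal L}}
\def\Ms{{\cal M}}
\def\Ss{{\cal S}}
\def\Ts{{\cal T}}
\def\Us{{\cal U}}
\def\Ws{{\cal W}}
\def\LM{{\cal LM}}
\def\Jac{{\rm Jac}}
\def\hat{\widehat}

\begin{document}

\title{Weakly separated circular pairs and positivity tests\\ for electrical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} \small
Alman, Lian and Tran defined \emph{weak separation} for the circular pairs that
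index minors of the response matrix of a planar electrical network with $n$
boundary nodes. They conjectured that three classes of sets of circular minors
coincide: the maximal weakly separated collections, the clusters of a Laurent
phenomenon algebra $\LM_n$, and the minimal positivity tests.

We prove that all maximal weakly separated collections have $\binom n2$ members
and are connected by flips, that they are exactly the clusters consisting of
circular minors, and that they are exactly the minimal positivity tests for
complex matrices. Among the minimal tests for real matrices, they are exactly
those from which the matrix can be recovered rationally. The combinatorial part
rests on the method of Danilov, Karzanov and Koshevoy of cutting a tiling along a
pattern and exchanging the pieces.
\end{quote}

\parskip=3pt

\section{Introduction} \label{sec:intr}

Throughout, $n\ge3$, $[n]:=\{1,\ldots,n\}$ and $N:=\binom n2$. Two sets $A,B$ of
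integers are called \emph{separated} if there are no $a<b<c<d$ such that $a,c$
belong to one of $A-B$, $B-A$ and $b,d$ belong to the other. When $|A|=|B|$, this
is the weak separation of Leclerc and Zelevinsky~\cite{LZ}.

Let $\Ms\simeq\Cset^N$ be the space of complex symmetric $n\times n$ matrices
$M$ whose diagonal entries are disregarded.
\medskip

\noindent\textbf{Definitions.} ~A \emph{circular pair} $(P;Q)$ consists of
disjoint non-empty sets $P=\{p_1,\ldots,p_k\}$ and $Q=\{q_1,\ldots,q_k\}$ in $[n]$
such that $p_1,\ldots,p_k,q_k,\ldots,q_1$ follow in this cyclic order. Its
\emph{circular minor} is $\det(M_{p_iq_j})$. The pairs $(P;Q)$ and $(Q;P)$ have
the same minor, and we identify them with each other and with this minor.
Following~\cite{ALT}, pairs $(P;Q)$ and $(R;S)$ are \emph{weakly separated} if
$P\cup R$ is separated from $Q\cup S$, and $P\cup S$ is separated from $Q\cup R$.
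A set of pairwise weakly separated circular pairs is a \emph{w-collection}.
\medskip

Let $\Ms_+$ be the set of matrices whose circular minors are all real and
positive. By results of Colin de Verdi\`ere~\cite{CdV} and of Curtis, Ingerman and
Morrow~\cite{CIM}, these are, up to a sign convention, the response matrices of
well-connected electrical networks in a disk. There are exponentially many
circular minors, and one wants to check only a few.
\medskip

\noindent\textbf{Definitions.} ~A set $\Cs$ of circular minors is a \emph{real}
(resp. \emph{complex}) \emph{test} if every real (resp. complex) $M\in\Ms$ on
which all members of $\Cs$ take positive real values belongs to $\Ms_+$. A test
has at least $N$ members (see Lemma~\ref{lm:lead}), and we call it \emph{minimal}
if it has exactly $N$.
\medskip

A minimal test was found by Kenyon and Wilson~\cite{KW}. Alman, Lian and
Tran~\cite{ALT} took such a test as the initial cluster of a Laurent phenomenon
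algebra $\LM_n$, in the sense of~\cite{LP}; we recall it in
Sect.~\ref{ssec:clust}. They proposed the following electrical counterpart of the
conjectures of Leclerc and Zelevinsky.
\medskip

\noindent\textbf{Conjecture} \cite{ALT}. ~\emph{For a set $\Cs$ of circular
minors, the following are equivalent: $\Cs$ is an inclusion-wise maximal
w-collection; $\Cs$ is a cluster of $\LM_n$; $\Cs$ is a minimal positivity test.}
\medskip

They showed that a w-collection has at most $N$ members, and that the clusters
obtained from the initial one by Grassmann--Pl\"ucker relations are w-collections
and tests. They also confirmed the conjecture by computer for small $n$. As far as
we know, even its first consequence, the \emph{purity} (all maximal w-collections
have the same size), has remained open.

For sets of a fixed size in place of circular pairs, the purity was proved by
Danilov, Karzanov and Koshevoy~\cite{DKK2} and by Oh, Postnikov and
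Speyer~\cite{OPS}, and the connectivity by flips in its strongest form by Oh and
Speyer~\cite{OS}. Karpman~\cite{Kar} proved a symmetric version, for an involution
different from the one that arises here.

Our first result is combinatorial. The flips in it are defined in
Sect.~\ref{ssec:flips}; each replaces one minor by another through a three-term
Pl\"ucker relation.

\begin{theorem} \label{tm:pure}
{\rm(i)} Every maximal w-collection has $N$ members.

{\rm(ii)} Any two maximal w-collections are connected by a sequence of flips.
\end{theorem}

The second result characterizes these collections algebraically.

\begin{theorem} \label{tm:main}
For a set $\Cs$ of circular minors, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\Cs$ is a maximal w-collection;
\item[\rm(b)] $\Cs$ is a cluster of $\LM_n$ (frozen variables included);
\item[\rm(c)] $\Cs$ is a minimal complex test;
\item[\rm(d)] $\Cs$ is a minimal real test, and the entries $M_{ij}$, $i\ne j$,
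are rational functions of the members of $\Cs$.
\end{itemize}
\end{theorem}

Thus the conjecture is true when tests are applied to complex matrices, as the
total positivity criteria of~\cite{FZ0} are. When they are applied to real matrices
only, we obtain all of it except one point: we do not know whether the
rationality assumption in~(d) can be dropped.

Our starting point is the paper~\cite{DKK} on combined tilings. There a separated
family is drawn as a planar tiling, and a \emph{pattern} (a cycle or a planar
graph) cuts the tiling into regions that can be refilled independently. We use
this idea twice. First, circular pairs become vectors in $\{-1,0,1\}^n$, and all
such vectors with zero sum form the domain cut off by one cyclic pattern. A
w-collection then becomes a centrally symmetric family. Second, we cut the tiling
of such a family into two halves exchanged by the symmetry. An arbitrary refilling
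of one half can be copied to the other, and this gives an induction on $n$.

Section~\ref{sec:pattern} constructs the cyclic pattern and proves the purity.
Section~\ref{sec:til} deals with tilings and flips. In Sect.~\ref{sec:minors} we
pass to minors and reduce Theorem~\ref{tm:main} to three propositions, which are
proved in Sect.~\ref{sec:proofs}. Section~\ref{sec:concl} contains an example and
a comment on real tests.
\medskip

\noindent\textbf{Additional notation.} The unit vectors are denoted by $e_i$.
We write $\Delta$ for the set of $n$-element subsets of $[2n]$. A \emph{family} is
a set of pairwise separated members of $\Delta$. The cyclic interval
$\{j,j+1,\ldots,j+n-1\}$, taken modulo $2n$, is denoted by $I_j$; it is separated
from every member of $\Delta$. We abbreviate $X\cup\{a,b\}$ as $Xab$.

A circular minor is a determinant whose entries are distinct variables. Hence
circular minors are irreducible polynomials, and different ones are not
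proportional.


\section{Circular pairs and a cyclic pattern} \label{sec:pattern}

Define $\Ds=\Ds_n:=\{f\in\{-1,0,1\}^n\colon \sum_i f_i=0\}$. We call $f,g\in\Ds$
\emph{compatible}, and write $f\sim g$, if the sets $\{i\colon f_i>g_i\}$ and
$\{i\colon f_i<g_i\}$ are separated. Clearly,
\begin{equation} \label{eq:sym}
f\sim g\ \Longrightarrow\ -f\sim-g, \qquad\qquad f\sim0\ \Longrightarrow\ f\sim-f .
\end{equation}
A set of pairwise compatible vectors is called a \emph{system}. A system $\Ws$ is
\emph{symmetric} if $0\in\Ws=-\Ws$.

To a circular pair $(P;Q)$ we assign the vector $f$ equal to $1$ on $P$, to $-1$
on $Q$, and to $0$ elsewhere. The vectors arising in this way are the non-zero $f$
with $f\sim0$, and $(Q;P)$ gives $-f$. Let $g$ be the vector of $(R;S)$. Then
$(P\cup R)-(Q\cup S)$ and $(Q\cup S)-(P\cup R)$ are the sets where $f+g$ is
positive and negative, respectively. So the two pairs are weakly separated if and
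only if $f\sim g$ and $f\sim-g$. Hence w-collections $\Cs$ correspond bijectively
to symmetric systems $\Ws(\Cs)$, and $|\Ws(\Cs)|=2|\Cs|+1$.

Next we double the coordinates. For $f\in\{-1,0,1\}^n$, put
$$
\hat f:=\{2i-1\colon f_i\ge0\}\cup\{2i\colon f_i=1\}.
$$
The sets $\hat f$ with $f\in\Ds$ are the members of $\Delta$ that contain $2i-1$
whenever they contain $2i$. Also $f\sim g$ holds if and only if $\hat f$ and
$\hat g$ are separated.

For $j\in[2n]$, let $b_j\in\Ds$ have the coordinates $|I_j\cap\{2i-1,2i\}|-1$.
Then $b_{j+n}=-b_j$, and
$$
\hat b_{2i-1}=I_{2i-1},\qquad \hat b_{2i}=G_i:=(I_{2i}-\{2i\})\cup\{2i-1\}.
$$
In the sequence $\Ss:=(\hat b_1,\ldots,\hat b_{2n})$, cyclically consecutive sets
differ by exchanging one element. It is a generalized cyclic pattern in the
terminology of~\cite{DKK}. The two domains that it determines in $\Delta$ can be
found directly.

\begin{prop} \label{pr:pattern}
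A set $X\in\Delta$ is separated from all members of $\Ss$ if and only if
$X=\hat f$ for some $f\in\Ds$, or $X=I_{2i}$ for some $i$.
\end{prop}

\begin{proof}
Only the sets $G_i$ impose conditions, and the intervals $I_{2i}$ satisfy them.
Let $X=\hat f$. If $2i\notin X$, then $G_i-X$ lies in the cyclic interval from
$2i-1$ to $2i+n-1$, and $X-G_i$ lies outside it. If $2i\in X$, then $2i-1\in X$,
and the same holds for the interval from $2i+1$ to $2i+n-1$. So $X$ is separated
from $G_i$.

Now let $2i\in X$, $2i-1\notin X$ and $X\ne I_{2i}$. Take $a\in I_{2i}-X$ and
$b\in X-I_{2i}$. The elements $2i-1,2i,a,b$ follow in this cyclic order and belong
alternately to $G_i-X$ and $X-G_i$.
\end{proof}

Therefore each $b_j$ is compatible with all of $\Ds$, and
$$
\Ws\ \mapsto\ \Fs(\Ws):=\{\hat f\colon f\in\Ws\}\cup\{I_2,I_4,\ldots,I_{2n}\}
$$
is a bijection between the maximal systems and the maximal families containing
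$\Ss$. Every maximal family has $n^2+1$ members~\cite{DKK2,OPS}. Consequently,
\begin{equation} \label{eq:rank}
\mbox{every maximal system in $\Ds_n$ has $n^2-n+1$ members.}
\end{equation}

\noindent\emph{Proof of Theorem~\ref{tm:pure}(i).} ~Let $\Cs$ be a maximal
w-collection, and let $f$ be compatible with all of $\Ws=\Ws(\Cs)$. By~\eqref{eq:sym},
so is $-f$, and $f\sim-f$ since $0\in\Ws$. Then $\Ws\cup\{f,-f\}$ is a symmetric
system, whence $f\in\Ws$. Thus $\Ws$ is maximal among all systems,
and~\eqref{eq:rank} gives $|\Cs|=N$. \hfill$\square$


\section{Tilings} \label{sec:til}

We first collect the known facts that we need. Then we cut a symmetric tiling in
two and deduce Theorem~\ref{tm:pure}(ii).

\subsection{Plabic tilings} \label{ssec:plabic}

Fix generic unit vectors $\xi_1,\ldots,\xi_{2n}$ in the upper half-plane, in
clockwise order, and identify $X\in\Delta$ with the point $\sum_{j\in X}\xi_j$.
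Let $\Fs$ be a maximal family. For a set $K$ of size $n-1$ (resp. $n+1$), the
members of $\Fs$ containing $K$ (resp. contained in $K$) form a \emph{white} (resp.
\emph{black}) \emph{clique}. The convex hull of a clique with at least three
members is a \emph{tile}. By~\cite{OPS}, the tiles subdivide the polygon with
vertices $I_1,\ldots,I_{2n}$, the vertex set of this tiling is $\Fs$, and tiles
sharing an edge have different colors. Directing the edges clockwise around white
tiles and counterclockwise around black ones gives the \emph{quiver} of $\Fs$.

Suppose that, for some $a<b<c<d$, the family $\Fs$ contains the four
\emph{witnesses} $Xab,Xbc,Xcd,Xad$ and one of $Xac,Xbd$. Replacing the latter set
by the other one is a \emph{flip}, and the result is a maximal family. The
witnesses are exactly the neighbors of the replaced vertex, and the quiver changes
by mutation at that vertex~\cite{OPS,Sc}. In particular, a vertex admits at most
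one flip, and the flip at the new vertex undoes it.

\begin{theorem}[\cite{OS}] \label{tm:OS}
Any two maximal families are connected by a sequence of flips that never remove a
member common to both.
\end{theorem}

It follows that two maximal families differing in a single member are related by
one flip. The next statement is a special case of the theorem on planar graph
patterns.

\begin{theorem}[{\cite[Theorem~5.4]{DKK}}] \label{tm:DKK}
Let $\Hs$ be a graph whose vertices form a family and whose edges are pairwise
non-crossing segments joining sets that differ by exchanging one element. Let
$X,Y\in\Delta$ be separated from all vertices of $\Hs$. If $X$ and $Y$ lie in two
different closed faces of $\Hs$, then they are separated.
\end{theorem}

\subsection{Flips in symmetric systems} \label{ssec:flips}

Consider a flip of $\Fs(\Ws)$ that does not remove a member of $\Ss$. The old and
the new set have the form $\hat f$ and $\hat{f'}$. No two of the four elements
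exchanged form a pair $\{2i-1,2i\}$, for otherwise one of these sets would contain
$2i$ without $2i-1$. Hence the witnesses also come from $\Ds$, and for some vector
$w$ and some $a<b<c<d$ in $[n]$,
\begin{equation} \label{eq:flip}
\{f,f'\}=\{w+e_a+e_c,\ w+e_b+e_d\},
\end{equation}
the witnesses being $w+e_a+e_b$, $w+e_b+e_c$, $w+e_c+e_d$, $w+e_a+e_d$. We call
this a \emph{flip of the system} $\Ws$. Theorem~\ref{tm:OS} thus holds for maximal
systems too.

Now let $\Ws=\Ws(\Cs)$ and $f\ne0$. Since $f'$ is compatible with $0$ and with all
of $\Ws-\{f\}$, we see from~\eqref{eq:sym} that
$$
(\Ws-\{f,-f\})\cup\{f',-f'\}
$$
is a symmetric system. It has the same size as $\Ws$, because $f\not\sim f'$
implies $f'\notin\Ws$. We say that the corresponding maximal w-collection is
obtained from $\Cs$ by a \emph{flip}.

\subsection{Exchanging halves} \label{ssec:halves}

Fix a symmetric maximal system $\Ws$. Let $\As$ consist of the vectors $f\in\Ws$
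with $f_n=1$ other than $b_1,\ldots,b_{2n}$, and put
$$
\Ks:=\Ws-(\As\cup-\As).
$$
Let $\Ls$ be the set of vectors outside $\Ks$ that are compatible with all of
$\Ks$. Let $\Ls^+$ consist of those members of $\Ls$ that are equal to, or
incompatible with, some member of $\As$, and put $\Ls^-:=-\Ls^+$. The maximality
of $\Ws$ gives $\Ls=\Ls^+\cup\Ls^-$.

\begin{prop} \label{pr:halves}
The sets $\Ls^+$ and $\Ls^-$ are disjoint, and $h\sim h'$ for all $h\in\Ls^+$ and
$h'\in\Ls^-$.
\end{prop}

\begin{proof}
In the tiling of $\Fs(\Ws)$, call a vertex $\hat f$ \emph{positive} if $f\in\As$,
and \emph{negative} if $-f\in\As$. Delete these vertices from the graph of the
tiling, obtaining a graph $\Hs$. It still contains the boundary of the polygon.

A positive vertex contains both $2n-1$ and $2n$, and a negative one contains
neither. So no tile has vertices of both kinds. Two tiles become parts of one face
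of $\Hs$ only through a chain of tiles in which consecutive ones share a deleted
vertex. Hence no face of $\Hs$ contains vertices of both kinds.

Let $h\in\Ls^+$ be equal to or incompatible with $f\in\As$. The point $\hat f$ is
interior to some face $F$ of $\Hs$. Then $F$ is the only face containing $\hat h$:
this is clear if $h=f$, and follows from Theorem~\ref{tm:DKK} otherwise. Likewise,
for $h'\in\Ls^-$, the only face containing $\hat{h'}$ is one with a negative vertex
in it. These two faces are different. So $h\ne h'$, and $h\sim h'$ by
Theorem~\ref{tm:DKK}.
\end{proof}

\begin{prop} \label{pr:conn}
If $\Ws'$ is a symmetric maximal system containing $\Ks$, then the w-collections
corresponding to $\Ws$ and $\Ws'$ are connected by flips.
\end{prop}

\begin{proof}
We have $\Ws'=\Ks\cup\As'\cup-\As'$, where $\As':=\Ws'\cap\Ls^+$, and
$|\As'|=|\As|$ by~\eqref{eq:rank}. Glue one half of $\Ws'$ to the other half of
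$\Ws$. By Proposition~\ref{pr:halves}, the result $\Ks\cup\As'\cup-\As$ is a
system, and it is maximal because of its size. Theorem~\ref{tm:OS} connects $\Ws$
with it through maximal systems
$$
\Ks\cup\As_t\cup-\As,\qquad t=0,\ldots,r,
$$
where $\As_t$ is disjoint from $\Ks\cup-\As$, $\As_0=\As$, $\As_r=\As'$, and
consecutive $\As_t$ differ in one member. A vector of $\As_t$ is different from
and compatible with all members of $-\As$. So it is not in $\Ls^-$, which shows
that $\As_t\subseteq\Ls^+$.

By Proposition~\ref{pr:halves} again, both $\Ws_t:=\Ks\cup\As_t\cup-\As_t$ and
$\Ks\cup\As_{t+1}\cup-\As_t$ are maximal systems. They differ in one non-zero
member and hence are related by a flip. Therefore the w-collections of $\Ws_t$ and
$\Ws_{t+1}$ are related by a flip.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{tm:pure}(ii).} ~We use induction on $n$. For
$n=3$ any two vectors are compatible, so there is only one maximal w-collection.

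Let $n\ge4$, and regard $\Ds_{n-1}$ as the set of $f\in\Ds_n$ with $f_n=0$.
Exactly $2n-2$ of the vectors $b_j$ have non-zero last coordinate. Adding them to
a symmetric maximal system $\Us$ of $\Ds_{n-1}$ gives a symmetric system $\Us^*$
in $\Ds_n$ of size
$$
(n-1)(n-2)+1+(2n-2)=n^2-n+1 .
$$
So $\Us^*$ is maximal. A flip of $\Us$ is also a flip of $\Us^*$. By induction,
the w-collections of all systems $\Us^*$ are connected by flips.

Given $\Ws$, extend $\Ws\cap\Ds_{n-1}$ to a symmetric maximal system $\Us$ of
$\Ds_{n-1}$. Then $\Us^*\supseteq\Ks$, and Proposition~\ref{pr:conn} connects the
w-collections of $\Ws$ and $\Us^*$. \hfill$\square$


\section{Circular minors} \label{sec:minors}

For $f\sim0$, let $\mu_f=\mu_{-f}$ denote the corresponding circular minor, with
$\mu_0:=1$. A circular minor, or its vector, is called \emph{frozen} if it belongs
to every maximal w-collection. For instance, the vectors $b_j$ are frozen.

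\subsection{Laurent expansions} \label{ssec:laur}

For $M\in\Ms$ and $m\in\Cset^n$, let $V(M,m)$ be the $n\times2n$ matrix with
columns
$$
v_{2p-1}:=e_p,\qquad
v_{2p}:=m_pe_p+\sum_{q\ne p}(-1)^{s(q,p)}M_{qp}\,e_q ,
$$
where $s(q,p)$ is the number of odd integers strictly between $2q-1$ and $2p$.
Write $[X]$ for its maximal minor on the columns $X\in\Delta$. Then
\begin{equation} \label{eq:pluck}
[\hat f]=\mu_f\qquad\mbox{for all } f\sim0 .
\end{equation}
This is an instance of a formula of Postnikov~\cite{Post}, and is seen as follows.
Let $f$ correspond to $(P;Q)$. Since $\hat f$ contains $2p$ only together with
$2p-1$, the minor $[\hat f]$ does not involve $m$. It is a sum of terms
$\pm\prod_{q\in Q}M_{q\pi(q)}$ over the bijections $\pi\colon Q\to P$. Move the
columns $e_q$, $q\in Q$, one at a time from position $2q-1$ to position $2\pi(q)$.
The number of columns passed is congruent modulo~2 to $s(q,\pi(q))$ plus the number
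of chords used earlier that cross the current chord. So the sign of the term is
$-1$ raised to the number of crossings of $\pi$. For a circular pair, these
crossings are the inversions of $\pi$, which gives~\eqref{eq:pluck}.

In particular, for a flip~\eqref{eq:flip} of a w-collection, the three-term
Pl\"ucker relation reads
\begin{equation} \label{eq:exch}
\mu_f\,\mu_{f'}=\mu_{w+e_a+e_b}\,\mu_{w+e_c+e_d}+\mu_{w+e_a+e_d}\,\mu_{w+e_b+e_c}.
\end{equation}

By Scott~\cite{Sc} (see also~\cite{OPS}), the Pl\"ucker coordinates of a maximal
family, together with its quiver, form a seed of a cluster structure on the
homogeneous coordinate ring of the Grassmannian. Every cluster variable is a
Laurent polynomial in any cluster~\cite{FZ1}, with non-negative integer
coefficients~\cite{LS}. If it is reached without mutating some variable, then that
variable occurs with non-negative exponents only~\cite[Proposition~11.2]{FZ2}.

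\begin{prop} \label{pr:laur}
Let $\Cs$ be a maximal w-collection. Every circular minor is a Laurent polynomial
in the members of $\Cs$ with non-negative integer coefficients, in which the frozen
minors have non-negative exponents.
\end{prop}

\begin{proof}
Given $g\sim0$, take a maximal w-collection $\Cs'$ containing $\mu_g$. Connect the
systems $\Ws(\Cs)$ and $\Ws(\Cs')$ by flips as in Theorem~\ref{tm:OS}. These never
remove $0$ or a frozen vector, and the sets $I_{2i}$ never serve as witnesses. So
$[\hat g]$ is a Laurent polynomial of the required kind in the $[\hat f]$,
$f\in\Ws(\Cs)$. Now apply~\eqref{eq:pluck}.
\end{proof}

The entries $M_{ij}$ are themselves circular minors, and $|\Cs|=N=\dim\Ms$. Hence
the members of a maximal w-collection are coordinates: they identify the subset of
$\Ms$ where none of them vanishes with $(\Cset^*)^N$, and $\Ms_+$ with
$\Rset_{>0}^N$.

\subsection{Clusters} \label{ssec:clust}

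We recall the definitions from~\cite{LP}. A \emph{seed} consists of variables $x_i$
and irreducible polynomials $B_i$ in them over a coefficient ring, such that $B_i$
does not involve $x_i$ and is not divisible by any $x_j$. Put
$\hat B_i:=B_i/\prod_{j\ne i}x_j^{a_j}$, where $a_j$ is the largest exponent such
that $B_j^{a_j}$ divides the result of substituting $B_j/x$ for $x_j$ in $B_i$
($x$ being a new variable). The \emph{mutation} at $i$ replaces $x_i$ by
$x_i':=\hat B_i/x_i$. It changes only those $B_j$ that involve $x_i$, as follows:
one substitutes $(\hat B_i|_{x_j=0})/x_i'$ for $x_i$, removes the common factors
with $\hat B_i|_{x_j=0}$, and multiplies by a Laurent monomial to get a polynomial
not divisible by any variable. Cluster variables are considered up to sign. Each of
them is a Laurent polynomial in any cluster~\cite[Theorem~5.1]{LP}.

Our coefficient ring is generated over $\Zset$ by the frozen minors. Let $\Cs$ be a
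maximal w-collection and $\Ws=\Ws(\Cs)$. We write $h\to f$ if the quiver of
$\Fs(\Ws)$ has an arrow from $\hat h$ to $\hat f$.

\begin{lemma} \label{lm:quiver}
Let $f\in\Ws$ be non-zero and non-frozen.

{\rm(i)} All neighbors of $\hat f$ have the form $\hat h$, and $h\to f$ if and only
if $-f\to-h$.

{\rm(ii)} $f$ is not adjacent to $-f$, nor to both $h$ and $-h$ for any $h\ne0$.
\end{lemma}

\begin{proof}
(i) If a set $K$ contains $2i$ but not $2i-1$, then its clique has at most two
members. So every tile comes from a set $K=\hat w$. Its vertices correspond to the
vectors $w+e_a$ (for a white tile) or $w-e_a$ (for a black one) in $\Ws$, taken in
the cyclic order of $a$, possibly together with some $I_{2i}$. The latter occurs
only for $K=I_{2i}-\{2i\}$ or $K=I_{2i}\cup\{2i-1\}$. In that case the two vertices
next to $I_{2i}$ in the tile are $G_i$ and one of $I_{2i\pm1}$, and both are in
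$\Ss$.

Thus the arrows at $f$ can be read off from the subsets of $\Ws$ of the forms
$\{w+e_a\}_a$ and $\{w-e_a\}_a$ having at least three members. Negation
interchanges these two forms and keeps the indices $a$. Hence it reverses the
arrows.

(ii) Adjacent vectors are at squared distance $2$, whereas
$|f-h|^2+|f+h|^2=2|f|^2+2|h|^2\ge8$ for non-zero $f,h\in\Ds$.
\end{proof}

Treat the members of $\Cs$ as variables $x_f=x_{-f}$, put $x_0:=1$, and for
non-frozen $f\ne0$ define
$$
B_f:=\prod_{h\to f}x_h+\prod_{f\to h}x_h .
$$
By Lemma~\ref{lm:quiver}, $B_f=B_{-f}$, and $B_f$ is a sum of two coprime
square-free monomials not involving $x_f$. Hence it is irreducible, and we obtain
a seed $\Sigma(\Cs)$. This passage from a quiver with an involution to a seed is
the one used in~\cite{ALT}, where $\LM_n$ is defined by the seed of one particular
collection, that of the diametric pairs.

\begin{prop} \label{pr:mut}
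If $\Cs'$ is obtained from $\Cs$ by the flip $f\rightsquigarrow f'$, then
$\Sigma(\Cs')$ is the mutation of $\Sigma(\Cs)$ at $x_f$.
\end{prop}

\begin{proof}
We first check that $\hat B_f=B_f$. Let $g\ne0,\pm f$ be non-frozen. If $x_g$
occurs in $B_f$, then substituting $B_g/x$ for $x_g$ gives a multiple of $B_g$ plus
a monomial, which is not divisible by $B_g$. If $x_g$ does not occur, we have to
show that $B_g\ne B_f$. As a function of $M$, the binomial $B_g$ is divisible by
$\mu_g$, by the exchange relation at $\hat g$ in the Grassmannian. But
$B_f=\mu_f\mu_{f'}$ by~\eqref{eq:exch}, and this is not divisible by $\mu_g$. So
$\hat B_f=B_f$, and the new variable is $\mu_{f'}$.

The quiver for $\Cs'$ arises by mutations at the non-adjacent vertices $f$ and
$-f$. If $g$ is adjacent to neither, $B_g$ does not change. Otherwise we may assume
that $g$ is adjacent to $f$. Then $g$ is not adjacent to $-f$, so only the mutation
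at $f$ affects the arrows at $g$. By the rule of quiver mutation, the new binomial
at $g$ is obtained, up to a Laurent monomial, by substituting
$(B_f|_{x_g=0})/x_{f'}$ for $x_f$ in $B_g$. This is unaffected by the
identifications $x_h=x_{-h}$, because $-f$ is not adjacent to $g$, nor $-g$ to $f$.
The new binomial is a sum of coprime monomials by Lemma~\ref{lm:quiver} applied to
$\Cs'$. So it is the polynomial prescribed by the mutation of seeds.
\end{proof}

Together with Theorem~\ref{tm:pure}(ii), this shows that every $\Sigma(\Cs)$ is a
seed of $\LM_n$. In particular, every circular minor is a cluster variable or is
frozen.

\subsection{Tests} \label{ssec:tests}

For a set $\Cs=\{x_1,\ldots,x_N\}$ of circular minors, let
$\Phi=\Phi_\Cs\colon\Ms\to\Cset^N$ be the map with components $x_i$. We call $\Cs$
a \emph{Laurent test} if it is a minimal real test and each $M_{ij}$, $i\ne j$, is
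a Laurent polynomial in $x_1,\ldots,x_N$.

\begin{prop} \label{pr:A}
Let $\Cs$ be a minimal real test. Suppose that for all $y$ in a dense subset of
$\Rset^N_{>0}$, all solutions $M\in\Ms$ of $\Phi(M)=y$ are real. Then $\Cs$ is a
Laurent test.
\end{prop}

\begin{prop} \label{pr:B}
A cluster of $\LM_n$ consisting of circular minors is a Laurent test.
\end{prop}

\begin{prop} \label{pr:C}
A Laurent test is a maximal w-collection.
\end{prop}

We postpone the proofs to the next section and first derive the main theorem.
\medskip

\noindent\emph{Proof of Theorem~\ref{tm:main}.} ~We have just seen that (a) implies
(b). It implies (c) and (d) by Theorem~\ref{tm:pure}(i) and
Proposition~\ref{pr:laur}.

Each of (c) and (d) gives the hypothesis of Proposition~\ref{pr:A}. For (c) this is
immediate. In case (d), the equation $\Phi(M)=y$ has a unique solution for $y$
outside a hypersurface, and for real $y$ this solution equals its complex
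conjugate. So in all of the cases (b), (c), (d), the set $\Cs$ is a Laurent test,
and (a) follows from Proposition~\ref{pr:C}. \hfill$\square$


\section{Proofs} \label{sec:proofs}

Fix a maximal w-collection $\Ts=\{t_1,\ldots,t_N\}$ and use it as a coordinate
system. We will twice use the following fact, which is seen by looking at a vertex
of the Newton polytope: a Laurent polynomial bounded on $\Rset_{>0}^N$ is constant.

\subsection{Leading exponents} \label{ssec:lead}

Let $\Cs$ be a set of circular minors. Substitute $t_j=s^{\omega_j}$, where
$\omega\in\Rset^N$ is generic and $s\to+0$. In the expansion of each member of
$\Cs$, one monomial dominates. The exponent vectors of these monomials form the
rows of an integer matrix $\Gamma_\omega$. When $\Cs=\{x_1,\ldots,x_N\}$, put
$$
J_\Cs:=\det\left(\frac{\partial\log x_i}{\partial\log t_j}\right).
$$
The expansions have non-negative coefficients. So on $\Ms_+$, the $i$th row of this
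matrix is a convex combination of the exponent vectors of $x_i$. Hence
\begin{equation} \label{eq:J}
J_\Cs\ \mbox{is bounded on }\Ms_+,\quad\mbox{and}\quad
J_\Cs(s^\omega)\to\det\Gamma_\omega\ \mbox{ as }s\to+0 .
\end{equation}

\begin{lemma} \label{lm:lead}
{\rm(i)} If $\Cs$ is a real test, then every $\Gamma_\omega$ has rank $N$ modulo
$2$. In particular, $|\Cs|\ge N$.

{\rm(ii)} If $|\Cs|=N$ and all $\Gamma_\omega$ are non-singular, then
$\Phi\colon\Ms_+\to\Rset_{>0}^N$ is a proper map.
\end{lemma}

\begin{proof}
(i) If the rank is smaller, there are signs $\epsilon_j=\pm1$, not all positive, at
which all dominating monomials equal $1$. For small $s$, all members of $\Cs$ are
positive at the real point $t_j=\epsilon_js^{\omega_j}$, while some $t_j$ is
negative.

(ii) Let $\varphi_i(\omega)$ be the minimum of $\langle\gamma,\omega\rangle$ over
the exponent vectors $\gamma$ of $x_i$. The map $\varphi$ is continuous, positively
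homogeneous and piecewise linear, with linear pieces $\Gamma_\omega$. So
$|\varphi(\omega)|\ge c|\omega|$ for some $c>0$. At the point $t_j=e^{-\omega_j}$,
the quantity $-\log x_i$ differs from $\varphi_i(\omega)$ by a bounded amount. The
claim follows.
\end{proof}

\subsection{A volume form} \label{ssec:vol}

For $\Cs=\{x_1,\ldots,x_N\}$, let $\Jac(\Cs)$ be the Jacobian of $\Phi_\Cs$ with
respect to the entries of $M$. Consider the logarithmic form familiar from the
theory of cluster algebras,
$$
\Omega_\Cs:=d\log x_1\wedge\cdots\wedge d\log x_N
=\frac{\Jac(\Cs)}{x_1\cdots x_N}\,dM .
$$
Then $\Omega_\Cs=J_\Cs\,\Omega_\Ts$. A mutation replaces $x_i$ by a function of the
other variables divided by $x_i$, so it changes the form only by a sign. Therefore
$\Omega_\Cs=\pm\Omega_\Ts$ for all clusters $\Cs$ of $\LM_n$.

\begin{lemma} \label{lm:form}
Let $Z$ be the product of all frozen minors. Then $\Omega_\Ts=c\,dM/Z$ for a
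constant $c\ne0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:laur}, $\Jac(\Ts)$ does not vanish where all $t_j$ are
non-zero. Hence $\Omega_\Ts=c\prod_jt_j^{a_j}\,dM$ with integers $a_j$. Up to sign,
this form is the same for all maximal w-collections. By unique factorization,
$a_j=0$ unless $t_j$ is frozen.

If $t_j$ is frozen, then the entries of $M$ are polynomial in $t_j$ and Laurent in
the other coordinates. So $\Jac(\Ts)$ does not vanish at a generic point of the
hypersurface $t_j=0$, and $a_j=-1$.
\end{proof}

\subsection{Proofs of the three propositions} \label{ssec:three}

\noindent\emph{Proof of Proposition~\ref{pr:A}.} ~Let $Y$ be the dense subset in
the hypothesis. As $\Cs$ is a real test, $\Phi^{-1}(Y)\subseteq\Ms_+$. By
Lemma~\ref{lm:lead} and~\eqref{eq:J}, $J_\Cs\not\equiv0$, so the $x_i$ are
algebraically independent, and $\Phi$ is proper on $\Ms_+$. We proceed in four
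steps.
\smallskip

\noindent\underline{\emph{Step 1}}: \emph{each non-frozen $x_i$ divides
$\Jac(\Cs)$.} Suppose not. Let $D$ be the set of points of the irreducible
hypersurface $x_i=0$ at which $\Jac(\Cs)$ and all circular minors other than $x_i$
are non-zero. It is non-empty, and $\Phi$ is a local isomorphism at its points. So
$\Phi(D)$ contains a non-empty Zariski open subset of the hyperplane $y_i=0$. Hence
there is $M^0\in D$ at which all $x_j$, $j\ne i$, are real and positive.

Points of $Y$ close to $\Phi(M^0)$ have preimages close to $M^0$. So $M^0$ is in
the closure of $\Ms_+$, and all circular minors other than $x_i$ are positive at
$M^0$. Since $x_i$ is not frozen, Theorem~\ref{tm:pure}(ii) provides a flip in
which it is replaced. At $M^0$, the left side of the corresponding
relation~\eqref{eq:exch} is zero and the right side is positive, a contradiction.
\smallskip

\noindent\underline{\emph{Step 2}}: \emph{$\Jac(\Cs)$ has no zeros on the set
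$U:=\{x_1\cdots x_N\ne0\}$.} By Lemma~\ref{lm:form},
$$
J_\Cs=\frac{\Jac(\Cs)\,Z}{c\,x_1\cdots x_N}.
$$
By Step~1, this is a polynomial in $M$, and hence a Laurent polynomial in $\Ts$.
By~\eqref{eq:J}, it is a constant, which is non-zero. So $\Jac(\Cs)$ divides
$x_1\cdots x_N$.
\smallskip

\noindent\underline{\emph{Step 3}}: \emph{$\Phi$ is birational.} The map
$\Phi\colon\Ms_+\to\Rset_{>0}^N$ is a proper local diffeomorphism from a connected
space to a simply connected one. So it is bijective. Then every $y\in Y$ has
exactly one preimage in $\Ms$. Since $Y$ is Zariski dense, $\Phi$ has degree one.
\smallskip

\noindent\underline{\emph{Step 4}}: \emph{the entries are Laurent polynomials.}
Write an entry of $M$ as $E(x)/H(x)$ with coprime polynomials $E,H$. Suppose that
$H$ has an irreducible factor $H_1$ that is not a variable. The $x_i$ are
irreducible and algebraically independent, so the polynomial $H_1\circ\Phi$ has an
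irreducible factor different from all $x_i$. Its zero set $D'$ meets $U$. By
Step~2, $\Phi(D')$ has dimension $N-1$, and so is Zariski dense in $\{H_1=0\}$. But
$E\circ\Phi$ is a multiple of $H\circ\Phi$ and therefore vanishes on $D'$. Hence
$H_1$ divides $E$, a contradiction. \hfill$\square$
\medskip

\noindent\emph{Proof of Proposition~\ref{pr:B}.} ~Let $\Cs$ be such a cluster. Each
entry of $M$ is a cluster variable or is frozen, and hence is a Laurent polynomial
in $\Cs$. So $\Phi$ maps $\{x_1\cdots x_N\ne0\}$ isomorphically onto
$(\Cset^*)^N$.

We have $J_\Cs=\pm1$, and so all $\Gamma_\omega$ are non-singular,
by~\eqref{eq:J}. By Lemma~\ref{lm:lead}(ii), $\Phi(\Ms_+)$ is closed in
$\Rset^N_{>0}$. It is also open, and hence is the whole orthant. Thus
$\Phi^{-1}(\Rset_{>0}^N)=\Ms_+$, i.e., $\Cs$ is a test. \hfill$\square$
\medskip

For the last proof we need the Temperley--Lieb immanants of Rhoades and
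Skandera~\cite{RS}, in the form given by Lam~\cite{Lam}. For $X,X'\in\Delta$,
\begin{equation} \label{eq:TL}
[X]\,[X']=\sum\nolimits_\tau F_\tau ,
\end{equation}
where $\tau$ runs over the non-crossing perfect matchings between $X-X'$ and
$X'-X$. Each $F_\tau$ is an integer linear combination of products of two
Pl\"ucker coordinates, and it is positive when all Pl\"ucker coordinates are
positive.

If $X,X'$ are not separated, the sum has at least two terms. Indeed, the elements
of $X-X'$ and $X'-X$ then form at least four cyclic blocks. While more than four
elements remain, we can match and remove two adjacent elements from different
blocks so that at least four blocks are left. (With six or more blocks any choice
works. With four blocks, use two adjacent blocks of size at least two.) The last
four elements can be matched in two ways.
\medskip

\noindent\emph{Proof of Proposition~\ref{pr:C}.} ~Let $\Cs$ be a Laurent test. Then
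$\Phi$ identifies $\Ms_+$ with $\Rset_{>0}^N$. Since $|\Cs|=N$, it suffices to show
that $\Cs$ is a w-collection. Suppose that $\mu_f,\mu_g\in\Cs$ and $f\not\sim g$.

Let $M\in\Ms_+$. We claim that all maximal minors of $V(M,m)$ are positive when
$m_1,\ldots,m_n$ are large enough. By Theorem~\ref{tm:OS} and the three-term
relations, it is enough to check this on the family $\Fs(\Ws(\Ts))$. For its
members $\hat h$, use~\eqref{eq:pluck}. The minor $[I_{2i}]$ equals $m_i[G_i]$ plus
a function of $M$ alone, and $[G_i]=\mu_{b_{2i}}>0$. The claim follows.

Apply~\eqref{eq:TL} to $\hat f$ and $\hat g$, and let $A$ be one of the terms,
evaluated at $V(M,m)$. It is a polynomial in $M,m$ with integer coefficients. As
there are at least two terms,
$$
0<A<\mu_f\mu_g
$$
for $M\in\Ms_+$ and all large $m$. The right side does not depend on $m$, so
neither does $A$. Thus $A$ is an integer polynomial in the entries of $M$.

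Now $A/(\mu_f\mu_g)$ is a Laurent polynomial in $x_1,\ldots,x_N$ that is bounded on
the positive orthant. So it equals a constant $c$ with $0<c<1$. But the
lexicographically leading coefficient of $\mu_f\mu_g$ is $\pm1$, and that of $A$ is
an integer. This contradiction proves the proposition, and with it
Theorem~\ref{tm:main}. \hfill$\square$


\section{A special case and a concluding remark} \label{sec:concl}

For $n=4$ there are eight circular minors: the six entries and
$$
D_1=M_{12}M_{34}-M_{13}M_{24},\qquad D_2=M_{14}M_{23}-M_{13}M_{24}.
$$
The frozen ones are $M_{13},M_{24},D_1,D_2$. A maximal w-collection consists of
these four, one of $M_{12},M_{34}$, and one of $M_{14},M_{23}$. The flip
$M_{12}\rightsquigarrow M_{34}$ is~\eqref{eq:flip} with $w=-e_2-e_3$. Its witnesses
are $e_1-e_3$, $\,0$, $\,e_4-e_2$ and $e_1-e_2-e_3+e_4$, and~\eqref{eq:exch} becomes
$M_{12}M_{34}=M_{13}M_{24}+D_1$. By Theorem~\ref{tm:main}, these four collections
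are the only minimal complex tests.
\medskip

\noindent\textbf{Remark.} The assumption in Proposition~\ref{pr:A} about non-real
solutions is used in Steps~1 and~3 only. By Theorem~\ref{tm:main}, a minimal real
test that is not a w-collection would have to define a map $\Phi$ of degree greater
than one, and it would accept some non-real matrices. We do not know whether such a
test exists.

\end{document}
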